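\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}\newcommand{\M}{\mathcal M}
\newcommand{\Hh}{\mathcal H}\newcommand{\Ss}{\mathcal S}
\newcommand{\id}{\mathrm{id}}\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Rot}{\mathrm{Rot}}\newcommand{\Mob}{\mbox{\rm M\"ob}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\finishproof}{\hfill$\Box$\medskip}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Hopf--Rinow theorem for Sobolev metrics of critical order on
${\rm Diff}(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
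We consider right-invariant Sobolev metrics of the critical order $3/2$ on the
group of smooth diffeomorphisms of the circle and on its quotients. We show that
any two points are joined by a {\em smooth} minimizing geodesic, and that the
exponential map of the Weil--Petersson metric is a {\em global} analytic
Fr\'echet chart.
\end{abstract}

\section{Introduction}

This paper deals with the two-point problem for geodesics on diffeomorphism
groups, a basic question in the geometric approach to hydrodynamics
\cite{Arn,EM,KMS} and in shape analysis \cite{BV,SM}. In infinite dimensions,
completeness does not imply that two points can be joined by a geodesic
\cite{At}. On a group of {\em smooth} diffeomorphisms there is a further
difficulty: a shortest path, if there is one, might exist only in the metric
completion. We solve the problem for the group $\D$ of orientation preserving
$C^\infty$-diffeomorphisms of $\T=\R/2\pi\Z$ and metrics of order $3/2$. This
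order is critical, as $H^s(\T)$ embeds in $C^1(\T)$ only for $s>3/2$.

Let $A$ be a Fourier multiplier with real, even symbol $a$. Assume that for large
$|k|$ the symbol is given by a convergent series
\begin{equation}\label{symbol}
a(k)=|k|^3\big(1+a_1|k|^{-1}+a_2|k|^{-2}+\dots\big).
\end{equation}
For $\varphi$ in $\D$ and $v$ in $T_\varphi\D$, set
\[
\nu_\varphi(v,v):=\|v\circ\varphi^{-1}\|_A^2,\qquad
\|u\|_A^2:=\sum_{k\in\Z}a(k)|\hat u_k|^2 .
\]
Then $\nu$ defines a weak, right-invariant Riemannian metric on a Fr\'echet
manifold $\M$ in each of the following cases.
\begin{itemize}
\item[(a)] $a(k)>0$ for all $k$, and $\M=\D$. An example is the standard
$H^{3/2}$-metric, $a(k)=(1+k^2)^{3/2}$.
\item[(b)] $a(0)=0$, $a(k)>0$ for $k\ne0$, and $\M=\Rot\backslash\D$ is the
quotient by the rotations. Examples are Kirillov's K\"ahler metrics \cite{Ki},
$a(k)=|k|^3+b|k|$ with $b>-1$.
\item[(c)] $a(k)=|k|^3-|k|$, and $\M=\Mob\backslash\D$ is the quotient by the
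M\"obius group. This is the Weil--Petersson metric.
\end{itemize}

\begin{Def}
A smooth curve $\varphi:[0,1]\to\M$ is a geodesic if the action
$\int_0^1\nu_\varphi(\dot\varphi,\dot\varphi)\,dt$ is stationary under smooth
variations with fixed end points. It is minimizing if no smooth curve with the
same end points is shorter.
\end{Def}
In case (a), $\varphi$ is a geodesic if and only if
$u=\dot\varphi\circ\varphi^{-1}$ solves $A\dot u+uAu'+2u'Au=0$.

\begin{Th}\label{T1}
In each of the cases (a), (b), (c), any two points of $\M$ are joined by a
minimizing geodesic in $\M$. In particular, the Riemannian exponential map is
onto. If the two points are represented by real analytic diffeomorphisms, then
the geodesic is represented by a real analytic function $\varphi(t,x)$.
\end{Th}

The geodesic is first found in a larger space. The {\em Weil--Petersson class}
$\WP$ consists of the orientation preserving, absolutely continuous
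homeomorphisms $\varphi$ of $\T$ with $\log\varphi'$ in $H^{1/2}$ -- see
\cite{Sh}. They need not be Lipschitz. Denote by $\D^r$ the group of
diffeomorphisms of class $H^r$ if $3/2<r<\infty$, of class $C^\infty$ if
$r=\infty$, and real analytic if $r=\omega$.

\begin{Th}\label{T2}
Let $\overline\M:=\WP$ in case (a) and $\overline\M:=\Rot\backslash\WP$ in case
(b).
\begin{itemize}
\item[(i)] $\overline\M$ is the metric completion of $\M$, and $\nu$ extends to a
strong, real analytic, geodesically complete metric on the Hilbert manifold
$\overline\M$. Any two points of $\overline\M$ are joined by a minimizing
geodesic.
\item[(ii)] The differential of the exponential map of $\overline\M$ is everywhere
a Fredholm operator of index zero.
\item[(iii)] Let $\varphi:[0,1]\to\overline\M$ be any geodesic, and let
$3/2<r\le\infty$ or $r=\omega$. If $\varphi(0)$ and $\varphi(1)$ are in $\D^r$,
then so is $\varphi(t)$ for all $t$.
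\item[(iv)] If the end points of a geodesic restrict to $C^\infty$-diffeomorphisms
on an open arc $J$, then so does $\varphi(t)$ for all $t$.
\end{itemize}
\end{Th}
In (iii) and (iv) the end points are allowed to be conjugate. In case (c) there
are no conjugate points, and we obtain a global chart.

\begin{Th}\label{T3}
The Weil--Petersson exponential map
\[
\Exp:\{u\in C^\infty(\T)\;|\;\hat u_0=\hat u_{\pm1}=0\}\to\Mob\backslash\D
\]
is a Fr\'echet bianalytic diffeomorphism. Moreover, $u$ is real analytic if and
only if $\Exp(u)$ is in $\Mob\backslash\D^\omega$.
\end{Th}
Bianalytic means here that $\Exp$ lifts to an analytic map into $\D$, and its
inverse to an analytic map on $\D$. Conformal welding identifies
$\Mob\backslash\D$ with the space of smooth Jordan curves modulo translations and
dilations \cite{Ki,SM}. Thus the geodesic between two smooth shapes in the model
of Sharon and Mumford \cite{SM} passes through smooth shapes only.

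\medskip

{\it Related work:} For integer orders $k\ge1$, the exponential map of $\D$ is a
chart {\em near the identity}, of class $C^1$ by \cite{CK} and analytic by
\cite{KLT}. For orders $s>3/2$, Bruveris and Vialard \cite{BV} proved that $\D^s$
is complete and that any two of its points are joined by a minimizing geodesic in
$\D^s$. Bruveris \cite{Br} showed that a geodesic is as smooth as its end points
if these are not conjugate. Heslin \cite{He} proved regularity for several
two-point problems, including those of ideal hydrodynamics, and Fredholm
properties of exponential maps are studied in \cite{MP}. These results concern
geodesics which are known to lie in a group of $C^1$-diffeomorphisms. At the
critical order, minimization does not provide such a geodesic.

For order $3/2$, the {\em initial value} problem has global smooth solutions. This
is due to Preston and Washabaugh \cite{PW} in case (c), and to Bauer, Kolev and
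Preston \cite{BKP} for positive symbols with an expansion \eqref{symbol}. In case
(c), Takhtajan and Teo \cite{TT} constructed a negatively curved Hilbert manifold
$T_0(1)\supseteq\M$, in which any two points are joined by a unique geodesic
\cite{GR}. The geodesic obtained there is only known to consist of elements of
$\WP$. The authors of \cite{BKP} expect that general metrics of order $3/2$ can
also be realized as strong metrics, and they remark that this approach does not
seem to give higher regularity. Theorem~\ref{T2} confirms the expectation and
supplies the regularity. To our knowledge, Theorem~\ref{T1} was not known for any
metric of order $3/2$.

\medskip

{\it Method:} We use $\log\varphi'\in H^{1/2}$ as a global coordinate, as in
\cite{Sh,ST}, and write the metric as a weighted Gagliardo integral. The weight is
unbounded, but Lemma~\ref{L:weight} controls the integral, also for complex values
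of the coordinate. Analytic dependence on $\log\varphi'$ goes back to Coifman and
Meyer \cite{CM}. The main point is that the linearized geodesic equation has
compact coefficients, although the problem is critical. Hence a geodesic depends
analytically on its end points and on finitely many Fourier coefficients of its
initial velocity. Translation invariance turns this dependence into regularity in
$x$. This last device is taken from \cite{EM,An,Br}. The passage to Fr\'echet
analyticity, through one complex neighborhood that serves all Sobolev exponents,
is as in \cite{KLT}.

\medskip

{\it Organization of the paper:} Sections~\ref{S2} and \ref{S3} construct the
strong metric, and section~\ref{S4} the minimizing geodesics. In section~\ref{S5}
we prove Theorem~\ref{T2}, and Theorem~\ref{T1} in cases (a) and (b). Case (c) is
treated in section~\ref{S6}. Appendix~\ref{App} contains the lemma on translation
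invariant maps.

\medskip

{\it Other orders and dimensions:} Our estimates rest on the invariance of the
$\dot H^{3/2}$-seminorm of a vector field under all linear changes of the variable.
There is no such invariance for orders below $3/2$, nor for the critical order
$d/2+1$ in dimension $d\ge2$. We make no claim in these cases.

\medskip

{\it Notation:} We write $\av f$ for the mean of $f$ over $\T$, $f_I$ for its mean
over an interval $I$, and $T_\sigma f:=f(\cdot+\sigma)$. If $\av f=0$, then
$\partial^{-1}f$ is the primitive of mean zero. The subscript $\C$ denotes
complexification. Constants $C$ may depend on $A$, and constants $C_R$ on $A$ and
$R$.

\section{The Weil--Petersson class}\label{S2}

This section contains two inequalities for $\Hh:=H^{1/2}(\T,\R)$ and the chart in
which we work. Let
\[
\Delta:=\{(x,y)\;|\;0\le x<2\pi,\ 0<y-x\le\pi\}.
\]
For $(x,y)$ in $\Delta$ we write $I=[x,y]$ and $\delta f=f(y)-f(x)$. The norm of
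$\Hh$ is $\|f\|^2=|\av f|^2+[f]^2$, where
\begin{equation}\label{douglas}
[f]^2:=\sum_k|k||\hat f_k|^2
=\frac1{2\pi^2}\int_\Delta\frac{|\delta f|^2}{4\sin^2(|I|/2)}\,dx\,dy .
\end{equation}

\begin{Lemma}\label{L:tr}
Let $b$ be in $\Hh_\C$, and let $J$ be an interval with $|J|\le2\pi$. Then
\begin{itemize}
\item[(i)] $\big((|b-b_J|^q)_J\big)^{1/q}\le C\sqrt q\,[b]$ for all $q\ge1$;
\item[(ii)] $(e^{|b-b_J|})_J\le C_R$ if $[b]\le R$, for any $R>0$;
\item[(iii)] $|b_J-\av b|\le C[b]\sqrt{\log(4\pi/|J|)}$.
\end{itemize}
\end{Lemma}

{\it Proof.} Item (i) is Trudinger's inequality. The integral of
$|b(x)-b(y)|^2|x-y|^{-2}$ over $J\times J$ is scale invariant and at most
$4\pi^2[b]^2$. By rescaling and even reflection we may thus assume $J=\T$. For
$q>2$, the Hausdorff--Young and H\"older inequalities bound the left side of (i) by
$[b]\,(\sum_{k\ne0}|k|^{-q/(q-2)})^{(q-2)/2q}\le C\sqrt q\,[b]$. Item (ii) follows
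by expanding the exponential. For (iii), use the Cauchy--Schwarz inequality and
$|(e^{ikx})_J|\le\min(1,2/(|k||J|))$.
\finishproof

\begin{Lemma}\label{L:weight}
For $b$ in $\Hh_\C$, set $W_b(x,y):=e^{|b(x)-b_I|+|b(y)-b_I|}$. If $[b]\le R$, then
for all $\xi$ in $\Hh_\C$,
\[
\int_\Delta\frac{|\delta\xi|^2}{|I|^2}\,W_b\,dx\,dy\le C_R[\xi]^2 .
\]
\end{Lemma}

{\it Proof.} Fix $0<t\le\pi$, and cut $[0,2\pi)$ into $\lfloor2\pi/t\rfloor$
intervals $J$ of equal length. Then $t\le|J|\le\min(2t,\pi)$, and
$J':=J\cup(J+t)$ is an interval of length at most $\min(3t,2\pi)$. For $x$ in $J$,
the interval $I=[x,x+t]$ lies in $J'$, so that $|b_I-b_{J'}|\le C[b]$ by
Lemma~\ref{L:tr}~(i). Applying Lemma~\ref{L:tr}~(ii) to $4b$ on $J'$, we get
\[
\int_JW_b(x,x+t)^2\,dx\le C_R\,t .
\]
Let $f:=T_t\xi-\xi$. By the Cauchy--Schwarz inequality and the rescaled embedding
$H^{1/4}(J)\subseteq L^4(J)$,
\begin{align*}
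\int_J|f|^2\,W_b(x,x+t)\,dx&\le C_R\,t^{1/2}\|f\|_{L^4(J)}^2\\
&\le C_R\Big(\int_J|f|^2+t^{1/2}\int_J\int_J
\frac{|f(x)-f(z)|^2}{|x-z|^{3/2}}\,dx\,dz\Big).
\end{align*}
The sum over all $J$ is therefore at most
\[
C_R\sum_k\big(1+|tk|^{1/2}\big)\min(t^2k^2,4)\,|\hat\xi_k|^2 .
\]
Now multiply by $t^{-2}$ and integrate in $t$. The claim follows, since
$\int_0^\infty t^{-2}(1+|tk|^{1/2})\min(t^2k^2,4)\,dt=C|k|$.
\finishproof

{\it The chart:} For $\eta$ in $\Hh$, define $\varphi=\Phi(\eta):\R\to\R$ by
\begin{equation}\label{chart}
\varphi'=e^\eta/\av{e^\eta},\qquad\av{\varphi-\id}=\av\eta .
\end{equation}
Then $\Phi$ is a bijection from $\Hh$ onto the set of lifts of elements of $\WP$.
Adding a constant to $\eta$ composes $\varphi$ with a rotation. Hence
\[
\WP\cong\Hh/2\pi\Z,\qquad
\Rot\backslash\WP\cong\Hh_0:=\{\eta\in\Hh\;|\;\av\eta=0\},
\]
which defines the manifold structure of $\overline\M$. By Lemma~\ref{L:tr}~(i), the
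exponential series defines an entire map $\Hh_\C\to L^q_\C$ for any $q<\infty$.
Thus $\varphi'\in L^q$ and $\varphi-\id\in H^1$ depend analytically on $\eta$.
Since $H^{r-1}$ is a Banach algebra for $r>3/2$, the map $\varphi$ lifts an element
of $\D^r$ if and only if $\eta$ is in $H^{r-1}$. The same holds for the smooth and
the real analytic classes, and $\Phi$ is Fr\'echet bianalytic on $C^\infty(\T)$.

For $\xi$ in $\Hh$, the variation $v:=d_\eta\Phi(\xi)$ of $\varphi$ is
\begin{equation}\label{v}
v=\av\xi+\partial^{-1}(\xi^\circ\varphi'),\qquad
\xi^\circ:=\xi-\av{\xi\varphi'}.
\end{equation}
We call $u:=v\circ\varphi^{-1}$ the {\em Eulerian field} of $(\eta,\xi)$. As
$\varphi'>0$ almost everywhere, $\varphi^{-1}$ is absolutely continuous. A change
of variables shows that $u$ is in $H^1$, with
\begin{equation}\label{u}
u'\circ\varphi=\xi^\circ,\qquad\av{u\circ\varphi}=\av\xi .
\end{equation}
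For a smooth diffeomorphism $\psi$, the right translation
$\varphi\mapsto\varphi\circ\psi$ is the analytic map
\begin{equation}\label{R}
R_\psi\eta=\eta\circ\psi+\log\psi'+{\rm const},\qquad
\av{R_\psi\eta}=\av{\varphi\circ\psi-\id}.
\end{equation}
It leaves Eulerian fields unchanged. Finally,
\begin{equation}\label{Tphi}
\Phi(T_\sigma\eta)(x)=\varphi(x+\sigma)-\sigma,
\end{equation}
so the Eulerian field of $(T_\sigma\eta,T_\sigma\xi)$ is $T_\sigma u$.

\section{The metric and its complex analytic extension}\label{S3}

In this section $a$ is any symbol of the form \eqref{symbol}. In the chart $\Phi$
the metric $\nu$ becomes the symmetric bilinear form given by
\[
g_\eta(\xi,\xi):=\|u\|_A^2,\qquad u\ \mbox{the Eulerian field of}\ (\eta,\xi).
\]
It is invariant under $R_\psi$ and $T_\sigma$.

\begin{Prop}\label{P:metric}
\begin{itemize}
\item[(i)] For all $\eta,\xi$ in $\Hh$, the field $u$ is in $H^{3/2}$. The map
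$\eta\mapsto g_\eta$ is real analytic from $\Hh$ to the space of bounded bilinear
forms on $\Hh$.
\item[(ii)] If $[\eta]\le R$, then
\[
|g_\eta(\xi,\xi)|\le C_R\|\xi\|^2,\qquad[\xi]\le C_R[u'],\qquad
|\av\xi|\le\|u\|_{L^\infty}.
\]
\end{itemize}
\end{Prop}

The proof rests on two lemmas. The first one describes the kernel of $A$.

\begin{Lemma}\label{L:kernel}
There is an even, $2\pi$-periodic function $\kappa$, real analytic on $(0,2\pi)$,
such that for all $u$ in $H^{3/2}$,
\begin{equation}\label{kernel}
\|u\|_A^2=a(0)\av u^2+a_1\av{u'^2}
+\frac1{4\pi^2}\int_\T\int_\T\kappa(y-x)\big(u'(y)-u'(x)\big)^2dx\,dy .
\end{equation}
For small $z>0$ one has $\kappa(z)=z^{-2}+\kappa_0(z)+\kappa_1(z)\log z$, with
$\kappa_0,\kappa_1$ holomorphic near $0$.
\end{Lemma}

{\it Proof.} Let $\rho$ be the even $L^2$-function with $\hat\rho_0=0$ and
$\hat\rho_k=a(k)k^{-2}-|k|-a_1$ for $k\ne0$. By \eqref{douglas} and Parseval's
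identity, \eqref{kernel} holds with
\[
\kappa(z):=\frac1{4\sin^2(z/2)}-\frac12\rho(z).
\]
By \eqref{symbol}, $B(t):=\sum_{j\ge0}a_{j+2}t^j/j!$ is an entire function of
exponential type. For $k_0$ large and $k\ge k_0$ we have
$\hat\rho_k=\int_0^\infty B(t)e^{-kt}dt$. Hence, for ${\rm Im}\,z>0$,
\[
\sum_{k\ge k_0}\hat\rho_ke^{ikz}
=\int_0^\infty B(t)\,\frac{e^{k_0(iz-t)}}{1-e^{iz-t}}\,dt=:\rho_+(z).
\]
The integral is holomorphic in the strip $0<{\rm Re}\,z<2\pi$. On $(0,2\pi)$, the
function $\rho$ differs from $2\,{\rm Re}\,\rho_+$ by a trigonometric polynomial,
so it is real analytic there. For small $z>0$, and modulo functions holomorphic
near $0$,
\[
\rho_+(z)\equiv\int_0^1\frac{B(t)}{t-iz}\,dt
\equiv B(iz)\int_0^1\frac{dt}{t-iz}\equiv-B(iz)\log z .
\]
This gives the expansion of $\kappa$.
\finishproof

Set $K(w):=e^{2w}\kappa(e^w)$. This function is real analytic on
$(-\infty,\log2\pi)$. It extends holomorphically to a half plane
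${\rm Re}\,w<-w_0$, where
\begin{equation}\label{K}
K(w)=1+e^{2w}\big(\kappa_0(e^w)+w\,\kappa_1(e^w)\big).
\end{equation}
For $\varphi=\Phi(\eta)$ and $(x,y)$ in $\Delta$, let
$w_I:=\log(\varphi(y)-\varphi(x))$ and
\begin{equation}\label{c}
c_\eta(x,y):=\kappa\big(\varphi(y)-\varphi(x)\big)\varphi'(x)\varphi'(y)
=K(w_I)\,q_I,\qquad q_I:=\frac{e^{\eta(x)+\eta(y)}}{(\int_Ie^\eta)^2}.
\end{equation}

\begin{Lemma}\label{L:complex}
For any $R>0$ there is $\varepsilon>0$ with the following property. If $\eta^0$ is
in $\Hh$ and $[\eta^0]\le R$, then $K(w_I)$ and $(\int_Ie^\eta)^{-1}$ extend
holomorphically to the ball $\|\eta-\eta^0\|<\varepsilon$ in $\Hh_\C$, for every
$(x,y)$ in $\Delta$. On this ball,
\[
|c_\eta(x,y)|\le C_R\,|I|^{-2}\,W_\eta(x,y).
\]
\end{Lemma}

{\it Proof.} For any interval with $|I|\le2\pi$, Jensen's inequality and
Lemma~\ref{L:tr}~(ii) give
\begin{equation}\label{jensen}
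|I|\,e^{\eta^0_I}\le\int_Ie^{\eta^0}\le C_R|I|\,e^{\eta^0_I}.
\end{equation}
Write $\eta=\eta^0+\zeta$ with $\|\zeta\|<\varepsilon\le1$. Then
\[
\int_Ie^\eta=e^{\zeta_I}(1+\theta_I)\int_Ie^{\eta^0},\qquad
\theta_I:=\frac{\int_Ie^{\eta^0}(e^{\zeta-\zeta_I}-1)}{\int_Ie^{\eta^0}} .
\]
By \eqref{jensen}, the bound $|e^z-1|\le|z|e^{|z|}$, H\"older's inequality and
Lemma~\ref{L:tr}, we have $|\theta_I|\le C_R\varepsilon$. Choose $\varepsilon$ so
that this is at most $1/2$. Then $|q_I|\le4|I|^{-2}W_\eta$, and $w_I$ has the
holomorphic extension
\begin{equation}\label{w}
w_I(\eta)=w_I(\eta^0)+\zeta_I-\av\zeta+\log(1+\theta_I)-\log(1+\theta_\T).
\end{equation}
By \eqref{jensen} and Lemma~\ref{L:tr}~(iii),
\begin{equation}\label{wbound}
\big|w_I(\eta)-\log|I|\big|\le C_R\sqrt{\log(4\pi/|I|)} .
\end{equation}
It remains to bound $K(w_I)$. By \eqref{wbound} there is $t_0=t_0(R)>0$ such that
for $|I|\le t_0$,
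\[
{\rm Re}\,w_I\le\tfrac12\log|I|<-w_0-1,\qquad|w_I|\le2\log(1/|I|).
\]
For these $I$, $K(w_I)$ is defined and bounded by \eqref{K}. Now let
$t_0\le|I|\le\pi$. Applying \eqref{wbound} to $I$ and to the complementary arc, we
see that $w_I(\eta^0)$ lies in a compact subset of $(-\infty,\log2\pi)$ which
depends only on $R$. By \eqref{w}, $|w_I(\eta)-w_I(\eta^0)|\le C_R\varepsilon$.
Hence $K(w_I)$ is again defined and bounded if $\varepsilon$ is small.
\finishproof

{\it Proof of Proposition~\ref{P:metric}.} Let $c^0_\eta$ be the kernel \eqref{c}
for $a(k)=|k|^3$, that is, for $\kappa(z)=1/(4\sin^2(z/2))$. By \eqref{douglas},
\eqref{u} and a change of variables,
\[
[u']^2=\frac1{2\pi^2}\int_\Delta c^0_\eta\,(\delta\xi)^2 .
\]
This is finite by Lemmas~\ref{L:complex} and \ref{L:weight}, so $u$ is in
$H^{3/2}$. The same change of variables in \eqref{kernel} yields
\begin{equation}\label{g}
g_\eta(\xi,\xi)=a(0)\av{v\varphi'}^2+a_1\av{(\xi^\circ)^2\varphi'}
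+\frac1{2\pi^2}\int_\Delta c_\eta\,(\delta\xi)^2 .
\end{equation}
By \eqref{v} and Lemma~\ref{L:tr}, the first two terms are analytic in $\eta$ and
bounded by $C_R\|\xi\|^2$. By Lemmas~\ref{L:complex} and \ref{L:weight}, the forms
$\int_\Delta c_\eta\,\delta\xi_1\,\delta\xi_2$ are uniformly bounded for $\eta$ in
the complex ball of Lemma~\ref{L:complex}. For fixed $\xi_1,\xi_2$ they are
holomorphic on complex lines, by the theorems of Fubini and Morera. Hence they
depend holomorphically on $\eta$ in the norm topology. This proves (i) and the
first inequality in (ii).

For real $\eta$, \eqref{jensen} gives
$c^0_\eta\ge q_I\ge C_R^{-1}|I|^{-2}W_\eta^{-1}$. Therefore, by
Lemma~\ref{L:weight},
\[
[\xi]^2\le C\Big(\int_\Delta\frac{(\delta\xi)^2}{|I|^2}W_\eta^{-1}\Big)^{1/2}
\Big(\int_\Delta\frac{(\delta\xi)^2}{|I|^2}W_\eta\Big)^{1/2}\le C_R[u'][\xi].
\]
This is the second inequality. The third one follows from \eqref{u}.
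\finishproof

\section{Completeness and minimizing geodesics}\label{S4}

In this and the next section, let $X:=\Hh$ in case (a) and $X:=\Hh_0$ in case (b).
In case (b), $g_\eta(\xi,\xi)$ does not depend on $\av\eta$ and $\av\xi$, and we let
$R_\psi$ act on $X$ by subtracting the mean in \eqref{R}. In both cases
$[u']\le C\|u\|_A$ for all $u$. If $\xi$ is in $X$, then its Eulerian field
satisfies
\begin{equation}\label{coerc}
\|u\|_{H^{3/2}}\le C\|u\|_A .
\end{equation}
In case (b) this holds because $u$ has a zero, by \eqref{u}. Hence
Proposition~\ref{P:metric} gives
\begin{equation}\label{strong}
C_R^{-1}\|\xi\|^2\le g_\eta(\xi,\xi)\le C_R\|\xi\|^2
\qquad(\eta,\xi\in X,\ [\eta]\le R).
\end{equation}
Thus $g$ is a strong, analytic Riemannian metric on $X$.

\begin{Prop}\label{P:complete}
The metric balls of $(X,g)$ are bounded in norm, and $(X,g)$ is metrically and
geodesically complete.
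\end{Prop}

{\it Proof.} By Proposition~\ref{P:metric}~(ii), $[\dot\eta]\le C\|u\|_A$ along any
curve in $\Hh$, as long as $[\eta]\le1$. So there is $L_0>0$ such that curves which
start at $0$ and have length at most $L_0$ stay in $\{[\eta]\le1\}$. The same
proposition, with $\xi=f\circ\psi$, shows that $[f\circ\psi]\le C[f]$ for smooth
$f$ and $\psi$ with $[\log\psi']\le1$. For such $\psi$ and any smooth
diffeomorphism $\chi$ it follows that
\begin{equation}\label{comp}
[\log(\chi\circ\psi)']\le C[\log\chi']+1 .
\end{equation}

Let $\eta(t)$, $0\le t\le1$, be a $C^1$-curve in $X$ with $\eta(0)=0$ and length
less than $L$. We have to bound $\|\eta(1)\|$ in terms of $L$. By truncating
Fourier series, we may assume that the curve consists of trigonometric
polynomials. As in \cite{BV}, cut it at times $0=t_0<\dots<t_n=1$ into
$n\le L/L_0+1$ pieces of length at most $L_0$. By right-invariance,
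$\psi_j:=\varphi(t_j)\circ\varphi(t_{j-1})^{-1}$ satisfies $[\log\psi_j']\le1$.
Since $\varphi(1)=\psi_n\circ\dots\circ\psi_1$, iterating \eqref{comp} bounds
$[\eta(1)]$. Moreover, $|\av{\eta(1)}|\le CL$ by \eqref{u} and \eqref{coerc}.

The terms of a Cauchy sequence, and almost shortest curves between them, thus lie
in a bounded set. By \eqref{strong}, the sequence converges. A metrically complete
Riemannian Hilbert manifold is geodesically complete \cite[Ch.~VIII, \S6]{La}.
\finishproof

\begin{Prop}\label{P:min}
Any two points of $(X,g)$ are joined by a minimizing geodesic.
\end{Prop}

{\it Proof.} We use the direct method in Eulerian variables, cf.\ \cite{BV}. Let
$\eta_n$ be $C^1$-curves between the two points whose actions tend to the infimum.
Let $\varphi_n=\Phi(\eta_n)$, and let $u_n$ be the Eulerian fields. By
Proposition~\ref{P:complete}, \eqref{strong} and \eqref{coerc}, we may assume that
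\[
\eta_n\rightharpoonup\eta\ \mbox{ in }H^1([0,1],X),\qquad
u_n\rightharpoonup u\ \mbox{ in }L^2([0,1],H^{3/2}).
\]
For each $t$, $\eta_n(t)$ converges to $\eta(t)$ weakly in $\Hh$, hence strongly in
$L^2$. As $e^{\eta_n(t)}$ is bounded in $L^2$, it converges to $e^{\eta(t)}$ in
$L^1$. Thus, with $\varphi=\Phi(\eta)$, the functions
$t\mapsto\|\varphi_n(t)-\varphi(t)\|_{L^\infty}$ are uniformly bounded and tend to
zero pointwise. Since
\[
|u_n\circ\varphi_n-u_n\circ\varphi|
\le C\|u_n\|_{H^{3/2}}\|\varphi_n-\varphi\|_{L^\infty}^{1/2},
\]
we can pass to the limit in
$\varphi_n(t,x)=\varphi_n(0,x)+\int_0^tu_n(\tau,\varphi_n(\tau,x))\,d\tau$. It
follows that $u(t)$ is the Eulerian field of $(\eta(t),\dot\eta(t))$ for almost
every $t$. Hence the action of $\eta$ is
\[
\int_0^1\|u\|_A^2\,dt\le\liminf_{n\to\infty}\int_0^1\|u_n\|_A^2\,dt .
\]
So $\eta$ minimizes the action among $H^1$-curves with the given end points. As $g$
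is strong and smooth, $\eta$ is a minimizing geodesic.
\finishproof

\section{The exponential map and the regularity of geodesics}\label{S5}

Write $g'[\zeta]$ and $g''[\zeta_1,\zeta_2]$ for the derivatives of $g_\eta$ with
respect to $\eta$. The geodesic equation on $X$ is $\ddot\eta=F(\eta,\dot\eta)$,
where the analytic map $F:X\times X\to X$ is defined by
\begin{equation}\label{spray}
g_\eta(F(\eta,\xi),\zeta)=\tfrac12\,g'[\zeta](\xi,\xi)-g'[\xi](\xi,\zeta)
\qquad(\zeta\in X).
\end{equation}
By Proposition~\ref{P:complete}, the solution $\eta(t;\eta_0,\xi_0)$ with initial
data $(\eta_0,\xi_0)$ exists for all $t$. It is analytic in $(t,\eta_0,\xi_0)$ and
commutes with $T_\sigma$. Let $E(\eta_0,\xi_0):=\eta(1;\eta_0,\xi_0)$.

\begin{Prop}\label{P:fred}
For all $\eta_0,\xi_0$ in $X$, the operator $d_\xi E(\eta_0,\xi_0)-{\rm Id}$ is
compact on $X$.
\end{Prop}

Call a bounded bilinear form on $\Hh$ compact if the associated operator is
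compact. The proposition is a consequence of the following lemma.

\begin{Lemma}\label{L:compact}
For all $\eta,\xi$ in $\Hh$, the following bilinear forms in $(\zeta_1,\zeta_2)$
are compact:
\begin{align*}
B_1&=g'[\zeta_1](\xi,\zeta_2),&B_2&=g'[\xi](\zeta_1,\zeta_2),\\
B_3&=g''[\zeta_1,\zeta_2](\xi,\xi),&B_4&=g''[\zeta_1,\xi](\xi,\zeta_2).
\end{align*}
\end{Lemma}

{\it Proof.} The compact forms are a closed subspace, and $B_4$ is a derivative of
$B_1$ with respect to $\eta$. So it suffices to treat $B_1,B_2,B_3$. These depend
continuously on $(\eta,\xi)$ in norm, so we may assume that $\eta$ and $\xi$ are
smooth. Constants may now depend on $\eta$ and $\xi$. As the embedding
$\Hh\subseteq L^4$ is compact, it is enough to show that
\begin{equation}\label{L4}
|B_j(\zeta_1,\zeta_2)|\le C\|\zeta_1\|_{L^4}\|\zeta_2\|,\qquad j=1,2,3 .
\end{equation}
The derivatives of the first two terms in \eqref{g} are built from the arguments
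and from smooth functions by taking products, means and $\partial^{-1}$. They
satisfy \eqref{L4} by H\"older's inequality.

The last term in \eqref{g} may be differentiated under the integral sign, by
Cauchy's formula. Let $m_I(\zeta):=\int_I\zeta e^\eta/\int_Ie^\eta$. The derivatives
with respect to $\eta$ of the quantities in \eqref{c} are determined by
\begin{gather*}
w_I'[\zeta]=m_I(\zeta)-m_\T(\zeta),\qquad
q_I'[\zeta]=q_I\big(\zeta(x)+\zeta(y)-2m_I(\zeta)\big),\\
m_I(\zeta_1)'[\zeta_2]=m_I(\zeta_1\zeta_2)-m_I(\zeta_1)m_I(\zeta_2).
\end{gather*}
Since $\eta$ is smooth, $q_I\le C|I|^{-2}$ and $e^{w_I}$ is comparable to $|I|$. By
\eqref{K}, $|K(w_I)|\le C$ and $|K'(w_I)|+|K''(w_I)|\le C|I|$. Set
\[
\zeta^*(x,y):=|\zeta(x)|+|\zeta(y)|+\big((\zeta^2)_I\big)^{1/2}+\|\zeta\|_{L^2},
\]
so that $\|\zeta^*\|_{L^2(\Delta)}\le C\|\zeta\|_{L^2}$. Then
\[
|c_\eta'[\zeta]|\le C\frac{\zeta^*}{|I|^2},\qquad
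|c_\eta''[\zeta_1,\zeta_2]|\le C\frac{\zeta_1^*\zeta_2^*}{|I|^2},\qquad
|c_\eta'[\xi]|\le\frac C{|I|}.
\]
The last bound uses the cancellation $\xi(x)+\xi(y)-2m_I(\xi)=O(|I|)$. Note also
that $|\delta\xi|\le C|I|$ and $|\delta\zeta_1|\le\zeta_1^*$. Hence the
contributions to $B_1$ and $B_2$ are bounded by
\[
C\int_\Delta\zeta_1^*\,\frac{|\delta\zeta_2|}{|I|}\le C\|\zeta_1\|_{L^2}[\zeta_2],
\]
and the contribution to $B_3$ by
$C\int_\Delta\zeta_1^*\zeta_2^*\le C\|\zeta_1\|_{L^2}\|\zeta_2\|_{L^2}$.
\finishproof

{\it Proof of Proposition~\ref{P:fred}.} Differentiating \eqref{spray}, we find
\begin{align*}
g_\eta(d_\xi F\,\zeta_1,\zeta_2)&=B_1(\zeta_2,\zeta_1)-B_1(\zeta_1,\zeta_2)
-B_2(\zeta_1,\zeta_2),\\
g_\eta(d_\eta F\,\zeta_1,\zeta_2)&=\tfrac12B_3(\zeta_1,\zeta_2)
-B_4(\zeta_1,\zeta_2)-g'[\zeta_1](F,\zeta_2).
\end{align*}
The last term is $B_1$ with $F(\eta,\xi)$ in place of $\xi$. By
Lemma~\ref{L:compact} and \eqref{strong}, $d_\xi F$ and $d_\eta F$ are compact
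operators. The derivative $Z(t)$ of $\eta(t;\eta_0,\xi_0)$ with respect to $\xi_0$
solves the linearized equation with $Z(0)=0$ and $\dot Z(0)={\rm Id}$. Hence
\[
Z(1)-{\rm Id}=\int_0^1(1-t)\big(d_\eta F\,Z(t)+d_\xi F\,\dot Z(t)\big)\,dt .
\]
The integrand is a norm continuous curve of compact operators, so the integral is
compact.
\finishproof

{\it Proof of Theorem~\ref{T2}.} Item (ii) follows from Proposition~\ref{P:fred}.

$(iii)$ Represent the geodesic by $\eta(t)=\eta(t;\eta_0,\xi_0)$ in $X$, and set
$\eta_1:=\eta(1)$. Let $P$ be the projection onto the Fourier modes $|k|\le N$, and
let $Q:={\rm Id}-P$. The operator ${\cal K}:=d_\xi E(\eta_0,\xi_0)-{\rm Id}$ is
compact, so $\|Q{\cal K}\|<1$ for large $N$. Fix such an $N$ and consider
\[
\Theta:X\times X\to X\times X,\qquad
(\eta,\xi)\mapsto\big(\eta,\;P\xi+QE(\eta,\xi)\big).
\]
At $(\eta_0,\xi_0)$, the derivative of the second component with respect to $\xi$
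is the invertible operator ${\rm Id}+Q{\cal K}$. Hence $\Theta$ has an analytic
local inverse, and
\begin{equation}\label{LS}
(\eta_0,\xi_0)=\Theta^{-1}\big(\eta_0,\;P\xi_0+Q\eta_1\big).
\end{equation}
As $\Theta$ commutes with the strongly continuous group $T_\sigma$, its local
inverse satisfies the hypothesis of Lemma~\ref{L:app}. By assumption, $\eta_0$ and
$\eta_1$ are in $H^{r-1}$ (respectively smooth, or real analytic). The same is true
of $P\xi_0+Q\eta_1$, which differs from $\eta_1$ by a trigonometric polynomial. By
\eqref{LS} and Lemma~\ref{L:app}, $\xi_0$ is in this class as well. Applying
Lemma~\ref{L:app} to the geodesic flow, we conclude the same for $\eta(t)$ and
$\dot\eta(t)$. For $r=\infty$ the lemma also shows that $t\mapsto\eta(t)$ is an
analytic curve in $C^\infty(\T)$.

$(iv)$ Let $\chi$ be smooth with compact support in $J$. Let $\psi_\sigma$ be the
flow of $\chi\partial_x$, and write $R_\sigma:=R_{\psi_\sigma}$. Then
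$R_\sigma\eta(t)$ is a geodesic. Its initial velocity is
$\xi_\sigma=\xi_0\circ\psi_\sigma+{\rm const}$, where in case (a) the constant is
fixed by $\av{\xi_\sigma}=\av{\dot\varphi(0)\circ\psi_\sigma}$.

For any $f$ in $L^1$, the substitution $y=\psi_\sigma(x)$ shows that each Fourier
coefficient of $f\circ\psi_\sigma$ is smooth in $\sigma$. Hence the above constant,
the constants in \eqref{R}, and $P\xi_\sigma$ are smooth in $\sigma$. Moreover,
$\sigma\mapsto\xi_\sigma$ is continuous in $X$. For $j=0,1$, the function
$\eta_j\circ\psi_\sigma-\eta_j$ is smooth in $(\sigma,x)$, because $\eta_j$ is
smooth on $J$. So $R_\sigma\eta_j$ is a smooth curve in $X$. For small $\sigma$,
\[
(R_\sigma\eta_0,\xi_\sigma)
=\Theta^{-1}\big(R_\sigma\eta_0,\;P\xi_\sigma+QR_\sigma\eta_1\big).
\]
Therefore $\xi_\sigma$ is smooth in $\sigma$ with values in $\Hh$, and then so are
$R_\sigma\eta(t)$ and $\eta(t)\circ\psi_\sigma$. Differentiating at $\sigma=0$, we
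find that $(\chi\partial_x)^n\eta(t)$ is in $\Hh$ for all $n$. Thus $\eta(t)$ is
smooth where $\chi\ne0$. As $\chi$ was arbitrary, $\eta(t)$ is smooth on $J$.

$(i)$ In case (b), $\overline\M=X$. In case (a), $\overline\M$ is the quotient of
$X$ by the isometries $\eta\mapsto\eta+2\pi n$, and by
Proposition~\ref{P:complete} a metric ball of $X$ contains only finitely many lifts
of a given point. So Propositions~\ref{P:complete} and \ref{P:min} give
completeness and minimizing geodesics on $\overline\M$. By (iii), a minimizing
geodesic between two points of $\M$ is a smooth curve in $\M$. Hence the distance
of $\overline\M$ restricts to that of $\M$. Since $\M$ is dense, $\overline\M$ is
its completion.
\finishproof

{\it Proof of Theorem~\ref{T1} in cases (a) and (b).} We have just obtained a smooth
minimizing geodesic. Suppose its end points are real analytic. Then so are $\eta_0$
and $\xi_0$, by the proof of (iii), and $\sigma\mapsto T_\sigma(\eta_0,\xi_0)$ is an
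analytic curve in $X\times X$. By \eqref{Tphi},
\begin{equation}\label{joint}
\varphi(t,\sigma)=\sigma+\Phi\big(\eta(t;T_\sigma\eta_0,T_\sigma\xi_0)\big)(0),
\end{equation}
which is analytic in $(t,\sigma)$.
\finishproof

\section{A global Fr\'echet analytic chart of $\Mob\backslash\D$}\label{S6}

Now let $a(k)=|k|^3-|k|$, and let $G$ be the group of lifts to $\R$ of M\"obius
transformations of the circle. Its Lie algebra
$\mathfrak m={\rm span}\{1,\cos x,\sin x\}$ is the null space of $\|\cdot\|_A$, and
this seminorm is invariant under the adjoint action of $G$. The group acts freely
on $\Hh$ by
\[
M\cdot\eta:=\Phi^{-1}(M\circ\varphi)=\eta+(\log M')\circ\varphi+{\rm const}.
\]
The action is analytic, since $\varphi-\id$ depends analytically on $\eta$ in the
Banach algebra $H^1$. It preserves $g$, and the null space of $g_\eta$ is the
tangent space of the orbit. We represent the quotient by the slice
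\[
\Ss:=\{\eta\in\Hh\;|\;\beta(\eta)=0\},\qquad
\beta(\eta):=\big(\av\eta,\av{e^{i\varphi}}\big)\in\R\times\C .
\]

{\it Proof of Theorem~\ref{T3}, and of Theorem~\ref{T1} in case (c).} We use the
Cartan--Hadamard theorem for Hilbert manifolds \cite[Ch.~IX, \S3]{La}: if a strong
Riemannian manifold is complete, simply connected and has nonpositive sectional
curvature, then its exponential maps are diffeomorphisms and all its geodesics are
minimizing. By Propositions~\ref{P:slice} and \ref{P:had} below, it applies to
$(\Ss,g)$. As $g$ is analytic, $\Exp:T_0\Ss\to\Ss$ is bianalytic. Here
\[
T_0\Ss=\{\xi\in\Hh\;|\;\hat\xi_0=\hat\xi_{\pm1}=0\}
\]
is the tangent space at $0$, and $\xi=u'$.

The translations $T_\sigma$ are linear isometries of $\Ss$ which fix $0$. Hence they
commute with the analytic maps
\[
\Exp:T_0\Ss\to\Hh,\qquad\Log:=\Exp^{-1}\circ p:\Hh\to T_0\Ss,
\]
where $p$ is the retraction of Proposition~\ref{P:slice}. By Lemma~\ref{L:app},
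both maps preserve smoothness and real analyticity, and they are Fr\'echet analytic
on smooth functions. They induce mutually inverse bijections between $T_0\Ss$ and
$G\backslash\Hh$. This proves Theorem~\ref{T3}.

For Theorem~\ref{T1} we may assume, by right-invariance, that the first end point
is the identity. If $\eta_1$ represents the second one, then
$t\mapsto\Exp(t\,\Log\,\eta_1)$ is a smooth curve in $\M$. It is minimizing in
$\Ss$, hence in $\M$. For real analytic $\eta_1$ we conclude as in \eqref{joint}.
\finishproof

We still have to establish the two propositions just used.

\begin{Prop}\label{P:slice}
$\Ss$ is an analytic submanifold of $\Hh$ which meets each $G$-orbit exactly once.
The resulting retraction $p:\Hh\to\Ss$ is analytic and commutes with $T_\sigma$.
The restriction of $g$ to $\Ss$ is a strong metric, and its pull-back by $p$ is $g$.
\end{Prop}

{\it Proof.} By \cite[\S2]{DE}, a probability measure on the unit circle without
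atoms is mapped to one with center of mass $0$ by a M\"obius transformation, which
is unique up to a rotation. Apply this to the image of $dx/2\pi$ under
$e^{i\varphi}$. The condition $\av\eta=0$ fixes the rotation and the lift. So each
orbit meets $\Ss$ exactly once. By \eqref{Tphi}, $T_\sigma$ preserves $\Ss$ and maps
orbits to orbits. Hence it commutes with $p$.

In terms of the Eulerian field,
\[
d_\eta\beta(u)=\big(\av{u\circ\varphi},\;i\av{e^{i\varphi}\,u\circ\varphi}\big).
\]
For $\eta$ in $\Ss$ and $u(x)=b_0+{\rm Im}(be^{-ix})$ in $\mathfrak m$, this equals
$(b_0,\frac12(b-\bar b\av{e^{2i\varphi}}))$. Since $|\av{e^{2i\varphi}}|<1$,
$d_\eta\beta$ is an isomorphism on $\mathfrak m$. By the implicit function theorem,
$\Ss$ is an analytic submanifold, and the solution $M$ of $\beta(M\cdot\eta)=0$ is
analytic in $\eta$. Thus $p$ is analytic. As $g$ is $G$-invariant and the
directions along the orbits are null, $p^*(g|_\Ss)=g$.

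Let $\xi$ be tangent to $\Ss$ at $\eta$. Write its Eulerian field as $u=u_0+u_1$,
with $u_0$ in $\mathfrak m$ and $u_1$ orthogonal to $\mathfrak m$ in $L^2$. Then
$\|u_1\|_{H^{3/2}}\le C\|u\|_A$. From $d_\eta\beta(u_0)=-d_\eta\beta(u_1)$ we get
$\|u_0\|_{H^{3/2}}\le C(\eta)\|u_1\|_{L^\infty}$. By
Proposition~\ref{P:metric}~(ii), $\|\xi\|\le C(\eta)\|u\|_A$. So the metric is
strong.
\finishproof

\begin{Prop}\label{P:had}
$(\Ss,g)$ is complete and simply connected, and its sectional curvature is
nonpositive.
\end{Prop}

{\it Proof.} Being a retract of $\Hh$, $\Ss$ is contractible. The maps
$p\circ R_\psi$, with $\psi$ smooth, are isometries of $\Ss$. The orbit of $0$ under
them is the dense set $p(C^\infty(\T))\cong\M$. Since the metric is strong, the
closed metric ball of some radius $\varepsilon>0$ about $0$ is complete. The same
then holds about every point of the dense orbit. Any Cauchy sequence eventually
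stays in one of these balls, so $\Ss$ is complete.

Takhtajan and Teo \cite{TT} proved that the Weil--Petersson metric on $T_0(1)$ has
negative sectional curvature. The manifold $(\M,\nu)$ is smoothly and isometrically
immersed in both $T_0(1)$ and $\Ss$, and its tangent spaces are dense in theirs. The
weak metric $\nu$ has a Levi-Civita connection, given by Arnold's formula
\cite{Arn}. By Koszul's formula and the density of the tangent spaces, the
connections of $T_0(1)$ and of $\Ss$ both restrict to it. Hence the two sectional
curvatures agree on planes tangent to $\M$. These planes are dense among all
tangent planes of $\Ss$, and the claim follows by continuity.
\finishproof

\appendix
\section{Analytic maps commuting with translations}\label{App}

The lemma below is a version, for $H^{1/2}$ and for analytic maps, of the principle
used in \cite{EM,An,Br}. Let $\Hh^s:=H^{1/2+s}$ for $0\le s<\infty$. Let
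$\Hh^\infty$ and $\Hh^\omega$ be the spaces of smooth and of real analytic
functions. Let $Y$ be a finite product of copies of $\Hh$, and $Y^s$ the
corresponding product of copies of $\Hh^s$. Analytic maps between Fr\'echet spaces
are understood in the sense of \cite{BS}.

\begin{Lemma}\label{L:app}
Let $U\subseteq Y$ be open and $\Psi:U\to\Hh$ real analytic. Assume that for each
$z$ in $U$ one has $\Psi(T_\sigma z)=T_\sigma\Psi(z)$ for all small $\sigma$. Then
\begin{itemize}
\item[(i)] $\Psi(U\cap Y^s)\subseteq\Hh^s$ for $0\le s\le\infty$ and for $s=\omega$;
\item[(ii)] $\Psi:U\cap Y^\infty\to\Hh^\infty$ is Fr\'echet analytic.
\end{itemize}
\end{Lemma}
By composing with orthogonal projections, one may replace the factors of $Y$ by
closed translation invariant subspaces of $\Hh$. In particular, $\Psi$ may depend
on a real parameter, viewed as a constant function.

\medskip

{\it Proof.} $(i)$ A function $f$ in $\Hh$ belongs to $\Hh^n$, for
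$n=0,1,\dots,\infty$ or $n=\omega$, if and only if $\sigma\mapsto T_\sigma f$ is a
$C^n$-curve in $\Hh$ near $\sigma=0$. This settles these values of $s$. For $z$ in
$U\cap Y^n$, $1\le n<\infty$, the chain rule gives
\begin{equation}\label{faa}
\partial_x^n\Psi(z)=d_z\Psi(\partial_x^nz)+\sum C_{n_1\dots n_j}\,
d^j_z\Psi(\partial_x^{n_1}z,\dots,\partial_x^{n_j}z),
\end{equation}
where the sum is over $j\ge2$ and $n_1+\dots+n_j=n$ with all $n_i\ge1$.

Now let $s=n+\mu$ with $0<\mu<1$. Apply \eqref{faa} to $T_\sigma z$. Then the
operator $d_{T_\sigma z}\Psi$ and the sum are $C^1$ in $\sigma$. Hence, for small
$\sigma$,
\[
\|(T_\sigma-1)\partial_x^n\Psi(z)\|\le C\|(T_\sigma-1)\partial_x^nz\|+C|\sigma| .
\]
For $n=0$ this holds because $\Psi$ is locally Lipschitz. The claim follows, since
$f\in\Hh$ is in $\Hh^\mu$ if and only if $\sigma^{-1-2\mu}\|(T_\sigma-1)f\|^2$ is
integrable near $\sigma=0^+$.

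$(ii)$ Extend $\Psi$ holomorphically to a ball $B\subseteq Y_\C$ about a point of
$U\cap Y^\infty$, with $B\cap Y\subseteq U$. The right side of \eqref{faa} is a
holomorphic map from $B\cap Y^n_\C$ to $\Hh_\C$. The Fourier coefficients of the two
sides of \eqref{faa} are holomorphic on this convex set and agree at its real
points, so they agree everywhere. Thus $\Psi:B\cap Y^n_\C\to\Hh^n_\C$ is holomorphic
for every $n$, with the same $B$. Consequently
$\Psi:B\cap Y^\infty_\C\to\Hh^\infty_\C$ is continuous and holomorphic on affine
lines. By \cite[Theorem 6.2]{BS}, it is analytic.
\finishproof

\end{document}
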